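\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem*{fact*}{Fact}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}[1]{{\mathcal #1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}

\title[The fundamental theorem for null wave fronts]{A short proof of the
fundamental theorem for null wave fronts in Lorentz-Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Akamine, Honda,
Umehara and Yamada that every $L$-complete null wave front in
Lorentz-Minkowski $(n+1)$-space comes from a wave front in Euclidean
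$n$-space. The vector field generating the light-like lines is obtained
by inverting a single complex matrix, at regular and singular points
alike. We also give short proofs of the two applications of that theorem:
the extension of admissible null wave fronts to $L$-complete ones, and
the classification of complete null wave fronts.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\R^n_0$ ($n\ge 2$) be Euclidean $n$-space, and let
$\R^{n+1}_1=\R\times\R^n_0$ be Lorentz-Minkowski space, the first factor
being time. If $f:\Sigma^{n-1}\to\R^n_0$ is a wave front with unit normal
vector field $\nu_f$, then its parallel fronts, placed at successive
times, form the map
\begin{equation}\label{eq:normal}
 \mc F^f_+(t,x):=\bigl(t,\;f(x)+t\nu_f(x)\bigr)
 \qquad (t\in\R,\ x\in\Sigma^{n-1}).
\end{equation}
This is a null wave front which is \emph{$L$-complete}, that is, ruled by
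whole light-like lines. Singular points are unavoidable here: Akamine,
Honda, Umehara and Yamada \cite{AHUY0} showed that an $L$-complete null
immersion is totally geodesic. The main result of their subsequent paper
\cite{AHUY}, called there the \emph{fundamental theorem}, says that every
$L$-complete null wave front is a reparametrization of a map
\eqref{eq:normal}.

The difficulty is to show that a null wave front $F$ is ruled at all near
its singular points. For this one needs a vector field $\xi_E$ on the
domain which $dF$ sends to the light-like normal $(1,\nu)$. In
\cite[Section 1 and Appendix A]{AHUY}, it is constructed in stages. A
study of the kernel of $dF$ and of degenerate subspaces of $\R^{n+1}_1$
shows that $(1,\nu)$ lies in the image of $dF$. This is used to deform $F$
locally to a null immersion. The ruling theorem for null immersions is
then quoted, and its conclusion is carried back to $F$.

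We replace all of these stages by a formula. Let $X$ be the spatial part
of $F$, and let $Z$ be the Jacobi matrix of the $\mathbb C^n$-valued map
$X+i\nu$. Then $Z$ is invertible everywhere, and
\begin{equation}\label{eq:formula}
 \xi_E=Z^{-1}\nu .
\end{equation}
For example, let $f(s)$ be a plane curve parametrized by arc-length, with
leftward normal $\nu$ and curvature $\kappa$. In the coordinates $(s,t)$,
the Jacobian of $X=f+t\nu$ is $1-t\kappa$, which vanishes on the singular
set of $\mc F^f_+$, whereas $\det Z=1-(t+i)\kappa$ has no zeros.

In Section 1, we prove \eqref{eq:formula}. The same matrix shows that the
regular set of any null wave front is dense, and hence that $\xi_E$ is
unique. In Section 2, we deduce the fundamental theorem
(cf.\ Theorem~\ref{thm:main}), in both the smooth and the real analytic
categories. Besides matrix algebra, these two sections use only the
implicit function theorem and the flow of a vector field.

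The geometry behind the theorem is classical. A Legendrian submanifold
contained in a hypersurface of a contact manifold is tangent to its
characteristics (cf.\ \cite[\S 8]{A2}), and the characteristics of the
hypersurface of light-like contact elements project to null geodesics
(cf.\ \cite[Section 2]{M}). These facts give another route to the
existence of $\xi_E$, leaving uniqueness to a separate argument. Our proof
rests on the same symmetry of second derivatives as that route, but needs
neither the contact structure nor its characteristics. Low \cite{L} and
Chernov \cite{C} relate singular null hypersurfaces to Legendrian maps in
general space-times; in their settings the ruling, or the tangency of the
null normal, is part of the definition. The identity which makes $Z$
invertible is the well-known link between Lagrangian subspaces and unitary
matrices (cf.\ \cite{A1}), and testing a real matrix pencil at $t=i$ is a
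standard device. What we add is the observation \eqref{eq:formula}. Once
$\xi_E$ is available, we integrate it from the level $t=0$, as is done in
\cite{AHUY}.

In Sections 3 and 4, we reprove the two applications given in \cite{AHUY}
(cf.\ Theorems~\ref{thm:str} and \ref{thm:cpt}). There we follow the ideas
of that paper, with shorter arguments. The proof of the fundamental
theorem does not depend on these two sections.

\section{The null vector field of a null wave front in $\R^{n+1}_1$}

Throughout, $r=\infty$ or $r=\omega$. Manifolds are of class $C^r$,
Hausdorff, second countable and without boundary. The dot denotes the
Euclidean inner product, and the Lorentzian one is
$\inner{(s,a)}{(t,b)}=-st+a\cdot b$. Vectors are columns, $A^T$ is the
transpose of a matrix $A$, and $A^*$ is its conjugate transpose.

\begin{definition}
A $C^r$-map $F:M^n\to\R^{n+1}_1$ is a (co-orientable) \emph{null
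$C^r$-wave front} if there is a $C^r$-field $\hat\xi$ of non-zero
light-like vectors along $F$ such that $\inner{\hat\xi}{dF}=0$ and
$(F,[\hat\xi]):M^n\to\R^{n+1}_1\times\R P^n$ is an immersion. A point at
which $dF$ is injective is \emph{regular}; the other points are
\emph{singular}.
\end{definition}

This is \cite[Definitions 1.1 and 1.3]{AHUY}, with hyperplanes represented
by their Lorentzian normals. Dividing $\hat\xi$ by its time component, we
get the \emph{$E$-normalized normal vector field} $\hat\xi_E=(1,\nu)$.
Thus $\nu$ is $[\hat\xi]$ read in an affine chart. If we write
$F=(\tau,X)$ with $\tau:M^n\to\R$ and $X:M^n\to\R^n_0$, the definition
becomes
\begin{equation}\label{eq:front}
 \nu\cdot\nu=1,\qquad d\tau=\nu\cdot dX,\qquad
 (X,\nu)\ \text{is an immersion}.
\end{equation}
Here $\tau$ has been omitted from the last condition because $d\tau$
vanishes on the kernel of $dX$.

\begin{theorem}\label{thm:xi}
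Let $F:M^n\to\R^{n+1}_1$ be a null $C^r$-wave front. Then there is exactly
one $C^r$-vector field $\xi_E$ on $M^n$ with $dF(\xi_E)=(1,\nu)$. Its
local flow $\phi_t$ satisfies
\begin{equation}\label{eq:flow}
 \nu\circ\phi_t=\nu,\qquad X\circ\phi_t=X+t\nu,\qquad
 \tau\circ\phi_t=\tau+t .
\end{equation}
Moreover, the regular points of $F$ are dense in $M^n$.
\end{theorem}

\begin{proof}
In local coordinates $(u_1,\dots,u_n)$, let $A$ and $B$ be the $n\times n$
Jacobi matrices of $X$ and $\nu$, and set $Z:=A+iB$. Differentiating
$\nu\cdot\nu=1$ gives $B^T\nu=0$. Differentiating
$\tau_{u_j}=X_{u_j}\cdot\nu$ gives
$X_{u_j}\cdot\nu_{u_k}=\tau_{u_ju_k}-X_{u_ju_k}\cdot\nu$, so $A^TB$ is
symmetric. Hence
\[
 Z^*Z=A^TA+B^TB\qquad\text{and}\qquad Z^*\nu=A^T\nu
\]
are real. The former is positive definite, since $(X,\nu)$ is an
immersion. So $Z$ is invertible, and
\begin{equation}\label{eq:xi}
 \xi:=Z^{-1}\nu=(Z^*Z)^{-1}Z^*\nu
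\end{equation}
is real and of class $C^r$. Taking real and imaginary parts of $Z\xi=\nu$,
we see that $\xi$ represents the unique tangent vector $\xi_E$ with
\[
 dX(\xi_E)=\nu,\qquad d\nu(\xi_E)=0 .
\]
These equations do not involve the coordinates, so $\xi_E$ is defined on
all of $M^n$. Also $d\tau(\xi_E)=\nu\cdot\nu=1$. Thus $dF(\xi_E)=(1,\nu)$,
and integration gives \eqref{eq:flow}.

Now fix $p\in M^n$. By \eqref{eq:flow}, for small $t$ the Jacobian of
$X\circ\phi_t$ at $p$ is $\det(A(p)+tB(p))$. This polynomial is non-zero
at $t=i$, so it has finitely many roots. Hence $\phi_t(p)$ is a regular
point for all small $t\neq0$, and the regular points are dense. A vector
field is determined at regular points by its image under $dF$, so the
uniqueness of $\xi_E$ follows by continuity.
\end{proof}

Following \cite{AHUY}, we call $\xi_E$ the \emph{$E$-normalized null
vector field} of $F$.

\begin{remark}
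Since $A^T\nu=(\tau_{u_1},\dots,\tau_{u_n})^T$, formula \eqref{eq:xi} says
that $\xi_E$ is the gradient of the time function $\tau$ for the
Riemannian metric $dX\cdot dX+d\nu\cdot d\nu$. Note also that $F$
determines $\nu$ at regular points, and so everywhere. Thus $\xi_E$
depends only on $F$.
\end{remark}

\section{The fundamental theorem for $L$-complete null wave fronts}

\begin{definition}[{\cite[Definition 2.1]{AHUY}}]
A null $C^r$-wave front $F:M^n\to\R^{n+1}_1$ is \emph{$L$-complete} if
every point of $M^n$ lies on an integral curve $\gamma:\R\to M^n$ of
$\xi_E$ which $F$ maps onto a whole light-like line.
\end{definition}

By \eqref{eq:flow}, this holds exactly when $\xi_E$ is a complete vector
field. A $C^r$-map $f:\Sigma^{n-1}\to\R^n_0$ is a (co-orientable)
\emph{$C^r$-wave front} if there is a $C^r$-field $\nu_f$ of unit vectors
along $f$ such that $\nu_f\cdot df=0$ and $(f,\nu_f)$ is an immersion. The
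map $\mc F^f_+$ in \eqref{eq:normal} is the \emph{normal form} associated
with $f$. We begin with the easy direction, which is
\cite[Theorem 2.3]{AHUY}; for immersed $f$, the formula is credited there
to Kossowski (cf.\ \cite{K}).

\begin{proposition}\label{prop:normal}
For every $C^r$-wave front $f:\Sigma^{n-1}\to\R^n_0$, the map $\mc F^f_+$
is an $L$-complete null $C^r$-wave front with $\hat\xi_E=(1,\nu_f)$, and
its regular points are dense.
\end{proposition}

\begin{proof}
With $\tau=t$, $X=f+t\nu_f$ and $\nu=\nu_f$, we have $\nu\cdot dX=dt$. A
tangent vector annihilated by $dX$ and $d\nu$ is therefore annihilated by
$dt$, $df$ and $d\nu_f$, and so is zero. Thus \eqref{eq:front} holds. By
Theorem~\ref{thm:xi}, the regular points are dense and
$\xi_E=\partial/\partial t$, which is complete.
\end{proof}

We now prove the fundamental theorem \cite[Theorem 2.6]{AHUY}.

\begin{theorem}\label{thm:main}
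For every $($co-orientable$)$ $L$-complete null $C^r$-wave front
$F:M^n\to\R^{n+1}_1$, there are a co-orientable $C^r$-wave front
$f:\Sigma^{n-1}\to\R^n_0$ and a $C^r$-diffeomorphism
$\Phi:M^n\to\R\times\Sigma^{n-1}$ such that $F\circ\Phi^{-1}=\mc F^f_+$.
\end{theorem}

\begin{proof}
Since $d\tau(\xi_E)=1$, the set $\Sigma^{n-1}:=\tau^{-1}(0)$ is a
$C^r$-hypersurface of $M^n$. Restricted to it, \eqref{eq:front} says that
$f:=X|_{\Sigma^{n-1}}$ is a wave front with unit normal
$\nu_f:=\nu|_{\Sigma^{n-1}}$. The flow of $\xi_E$ is a $C^r$-map defined
on all of $\R\times M^n$, and $\tau\circ\phi_t=\tau+t$. Hence
\[
 \Phi:M^n\ni p\mapsto\bigl(\tau(p),\,\phi_{-\tau(p)}(p)\bigr)
 \in\R\times\Sigma^{n-1}
\]
is a $C^r$-map with the $C^r$-inverse $(t,x)\mapsto\phi_t(x)$. By
\eqref{eq:flow}, we have $F(\phi_t(x))=(t,f(x)+t\nu_f(x))$.
\end{proof}

\section{The structure theorem of null wave fronts}

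In this section, $F=(\tau,X):M^n\to\R^{n+1}_1$ is a null $C^r$-wave front
which need not be $L$-complete. The light-like line through $F(p)$ in the
direction $(1,\nu(p))$ is recorded by the value at $p$ of
\[
 \ell:=(X-\tau\nu,\ \nu):M^n\to\R^n_0\times\R^n_0 .
\]
By \eqref{eq:front} and \eqref{eq:flow}, the map $\ell$ is an immersion on
each level set of $\tau$, and
\begin{equation}\label{eq:ell}
 \nu\cdot d(X-\tau\nu)=0,\qquad \ell\circ\phi_t=\ell .
\end{equation}
A \emph{slice} is a connected open subset of a level set of $\tau$ on
which $\ell$ is an embedding. Each point $p$ lies in a slice $S$, and the
germ of the submanifold $\ell(S)$ at $\ell(p)$ does not depend on $S$. We
write $p\sim q$ if $\ell(p)=\ell(q)$ and the germs attached to $p$ and $q$
coincide.

If the flow is defined on a slice $S$ for $|t|<\epsilon$, it identifies
$(-\epsilon,\epsilon)\times S$ with an open set $U\subset M^n$, called a
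\emph{flow box}. Let $\rho:U\to S$ be the projection. Each $\phi_t(S)$ is
a slice with the same image under $\ell$ as $S$, so $p\sim\rho(p)$ for all
$p\in U$. Since flow boxes cover $M^n$, all points on an integral curve of
$\xi_E$ are equivalent.

\begin{definition}
We call $F$ \emph{admissible} if $\{(p,q)\,;\,p\sim q\}$ is closed in
$M^n\times M^n$.
\end{definition}

In \cite[Definition 3.3 and Appendix B]{AHUY}, $M^n$ is covered by
countably many flow boxes $U_\lambda$ over slices $S_\lambda$, and the
inequivalent pairs are required to form an open subset of each
$S_\lambda\times S_\mu$. This is the same condition, because for
$(p,q)\in U_\lambda\times U_\mu$ we have $p\sim q$ if and only if
$\rho_\lambda(p)\sim\rho_\mu(q)$. So the following is
\cite[Theorem 3.4]{AHUY}.

\begin{theorem}\label{thm:str}
Suppose that $F$ is admissible; this is automatic if $r=\omega$. Then
there are a $C^r$-wave front $f:\check\Sigma^{n-1}\to\R^n_0$ and a
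$C^r$-immersion $\mc I=(\tau,\pi):M^n\to\R\times\check\Sigma^{n-1}$ such
that
\begin{equation}\label{eq:factor}
 F=\mc F^f_+\circ\mc I,\qquad \nu=\nu_f\circ\pi .
\end{equation}
If $(F,\hat\xi_E)$ is injective, then $\mc I$ is a diffeomorphism onto an
open subset. If $F$ is $L$-complete, then $\mc I$ is surjective.
\end{theorem}

\begin{proof}
Let $\pi:M^n\to\check\Sigma^{n-1}:=M^n/{\sim}$ be the projection. It is
injective on each slice. For two slices $S$ and $S'$, the points of $S$
equivalent to a point of $S'$ form an open subset of $S$, on which
$(\pi|_{S'})^{-1}\circ\pi=(\ell|_{S'})^{-1}\circ\ell$ is of class $C^r$.
So the maps $\pi|_S$ define a $C^r$-atlas, and with it a topology, on
$\check\Sigma^{n-1}$. On a flow box we have $\pi=\pi|_S\circ\rho$, so
$\pi$ is an open $C^r$-map. Hence $\check\Sigma^{n-1}$ is second
countable. It is Hausdorff, because $\pi\times\pi$ maps the open set of
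inequivalent pairs onto the complement of the diagonal.

Define $(f,\nu_f)$ by $\ell=(f,\nu_f)\circ\pi$. Restricting to slices and
using \eqref{eq:ell}, we see that $f$ is a wave front with unit normal
$\nu_f$. The identities \eqref{eq:factor} hold by the definition of
$\ell$. They show that the immersion $(F,\hat\xi_E)$ factors through
$\mc I$. Thus $\mc I$ is an immersion between $n$-manifolds, and it is
injective if $(F,\hat\xi_E)$ is. If $F$ is $L$-complete, then
$\mc I(\phi_t(p))=(\tau(p)+t,\pi(p))$ for all $t\in\R$, so $\mc I$ is
surjective.

Finally, let $r=\omega$, and suppose that $p_k\sim q_k$, $p_k\to p$ and
$q_k\to q$. Then $\ell(p)=\ell(q)$. Choose a slice $S'\ni q$, and a real
analytic map $H:V\to\R^{n+1}$ on a neighborhood $V$ of $\ell(q)$ whose
zero set is $\ell(S')\cap V$. Choose a slice $S\ni p$ with
$\ell(S)\subset V$. After projecting in flow boxes, we may assume that
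$p_k\in S$ and $q_k\in S'$ for some $k$. Then $H\circ\ell|_S$ vanishes
near $p_k$, and hence on the connected manifold $S$. So $\ell(S)$ is
contained in $\ell(S')$, and is open in it since the dimensions agree.
Thus $p\sim q$, and $F$ is admissible.
\end{proof}

\section{The classification of complete null wave fronts}

\begin{definition}[{\cite[Definition 4.1]{AHUY}}]
An $L$-complete null wave front is \emph{complete} if its singular set is
compact and non-empty.
\end{definition}

We use the following theorem of Hadamard
(\cite{H}; cf.\ \cite[Chapter VII, \S5]{KN}).

\begin{fact*}
For $n\ge3$, an immersion of a compact connected $(n-1)$-manifold into
$\R^n_0$ with definite second fundamental form is an embedding onto the
boundary of a convex body.
\end{fact*}

The next assertion is \cite[Theorem 4.4]{AHUY}. The proof given there also
invokes Hartman's product theorem, which is not needed below.

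\begin{theorem}\label{thm:cpt}
Let $F$ be a complete null $C^r$-wave front defined on a connected
manifold. After a translation in time, $F$ is a reparametrization of
$\mc F^f_+$, where $f:\Sigma^{n-1}\to\R^n_0$ is an immersion of a compact
manifold with positive principal curvatures. In particular, $f$ is a
closed convex hypersurface if $n\ge3$, and a closed locally convex regular
curve if $n=2$.
\end{theorem}

\begin{proof}
Translate $F$ so that $a\le\tau\le b$ on the singular set, for some
constants $0<a\le b$. By Theorem~\ref{thm:main}, we may assume that
$F=\mc F^f_+$, with $\Sigma^{n-1}$ connected. A point $(t,x)$ is singular
exactly when $df+t\,d\nu_f$ is not injective at $x$. Taking $t=0$, we see
that $f$ is an immersion. So the singular points are the points
$(1/\lambda,x)$, where $\lambda$ is a non-zero principal curvature of $f$
at $x$.

All principal curvatures therefore lie in $\{0\}\cup[1/b,1/a]$. By their
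continuity, the number $m$ of non-zero ones, counted with multiplicity, is
constant on $\Sigma^{n-1}$. As singular points exist, $m>0$. Hence the
singular set projects onto $\Sigma^{n-1}$, which is thus compact. At a
point where $|f|$ is maximal, the second fundamental form is definite. So
$m=n-1$, and all principal curvatures are positive. For $n\ge3$, the Fact
now applies.
\end{proof}

\begin{remark}
The connectedness and the translation are tacit in the statement of
\cite[Theorem 4.4]{AHUY}, and neither can be omitted. Indeed, the disjoint
union of a light-cone and a light-like hyperplane is complete, and for the
light-cone with vertex at the origin the map $f$ is constant.
\end{remark}

\end{document}
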